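# A fixed-point proof of the Bonahon–Siebenmann theorem on arborescent links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of non-hyperbolic arborescent links, including the algorithm that recognises them. An essential torus makes the π-orbifold group of a prime link act on a tree with torsion-free edge stabilisers. Meridians are involutions in this group, so each fixes exactly one vertex. This observation replaces the surface theory used in earlier proofs.

## 1. Introduction

An *unknotted band* is an annulus or Möbius band $A\subset S^3$ with unknotted core. A *$d$-bracelet* is the pair obtained from $(S^3,\partial A)$ by removing open ball neighbourhoods of $d$ disjoint $I$-fibres of $A$. A link $K$ is *generalized arborescent* if $(S^3,K)$ is obtained by gluing bracelets along their boundary spheres. We call such a gluing a *presentation* of $K$.

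A link is *prime* if every sphere meeting it in two points bounds a ball that meets it in a single boundary-parallel arc. An *arborescent link* is a prime generalized arborescent link. These are the conventions of [FG]. We prove the main theorem of that paper, [FG, Theorem 1.5].

**Theorem (Bonahon–Siebenmann).** *An arborescent link $K$ is non-hyperbolic if and only if it lies in one of the following families.*

- **I.** *$K$ is the boundary of an unknotted band.*
- **II.** *$K$ has two isotopic components, each of which bounds a twice-punctured disk in $S^3\setminus K$.*
- **III.** *$K$ or its reflection is the pretzel link $P(p,q,r,-1)$, where $p,q,r\ge2$ and $\frac1p+\frac1q+\frac1r\ge1$.*

*Furthermore, an effective algorithm decides whether a given generalized arborescent link is prime, and whether it is one of these exceptional arborescent links.*

As in [FG], "isotopic" in II means that the two components cobound an annulus whose interior misses $K$.

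### Previous proofs

I know of three complete routes to the theorem.

1. Bonahon and Siebenmann [BS] derive it within their classification of arborescent links, which rests on equivariant characteristic splittings of double branched covers.
2. Futer and Guéritaud [FG] develop normal surface theory for angled blocks, cut the link complement into such blocks, and solve the resulting systems of angle inequalities. They quote Oertel and Sakuma for the non-hyperbolicity of III.
3. Volz [V], extending work of Wu [Wu], treats large arborescent links by classifying the essential spheres, disks, annuli and tori in arborescent tangles. The remaining links need Oertel's analysis of surfaces in Montesinos link complements [O], the list of Seifert fibred Montesinos links, and the two-bridge case [Me].

### What is new

The theorem is known, and the contribution is a simpler proof. The new part is the fixed-point argument of Section 3. It treats two-bridge, Montesinos and large links together, and it never puts a torus into special position. It needs no cell decompositions, angles, normal or branched surfaces, or characteristic splittings. We also prove that the three families are non-hyperbolic.

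The double cover of a bracelet is due to Montesinos [Mo]. The four moves of Section 2 are a subset of those in [BS, FG], and we justify them here. For the π-orbifold group see [BZ]. Passing fixed points from one subgroup to the next is a technique of Serre [Se]. The links listed in Section 4 are the classical $ADE$ links; compare [BGH].

### Results used

We use Conway's notation for rational tangles, tangle sums, and numerator and denominator closures $N$ and $D$. Thus $P(n_1,\dots,n_d)=N(\frac1{n_1}+\dots+\frac1{n_d})$. We quote the following classical results. None of them concerns arborescent links.

**(T1) Hyperbolization** [T]. A non-split link is hyperbolic unless its exterior is Seifert fibred or contains an essential (incompressible, not boundary-parallel) torus. Conversely, a hyperbolic link is non-split, its exterior is not Seifert fibred, no two of its components cobound an annulus in the complement, and every $\mathbb Z^2$ in its group is peripheral.

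**(T2) Involutions of $S^3$** [Wa]. The only link whose double branched cover is $S^3$ is the unknot.

**(T3) Equivariant loop theorem** [MY, E]. If $\tau$ is a smooth involution of a compact orientable 3-manifold with compressible boundary, then some compressing disk $D$ satisfies $\tau D=D$ or $\tau D\cap D=\emptyset$.

**(T4) Extending Seifert fibrations** [BM]. Up to a homeomorphism of $S^3\subset\mathbb C^2$, a prime link with Seifert fibred exterior is a union of orbits of a circle action $\lambda\cdot(z,w)=(\lambda^uz,\lambda^vw)$, with $u,v\ge1$ coprime.

**(T5) Seifert manifolds** [Sc, H]. Let $P$ be a sphere with $d\ge3$ holes. In $P\times S^1$, let $h$ be the fibre and $c_1,\dots,c_d$ the boundary curves of $P\times\{1\}$. Form $M$ by Dehn filling some of the boundary tori along curves $\alpha_ic_i+\beta_ih$ with $\alpha_i\ge2$. Put $\alpha_i=\infty$ for the unfilled tori.

- $M$ is irreducible, its boundary is incompressible, and $h$ is central in $\pi_1M$.
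- The base orbifold group $\pi_1M/\langle h\rangle$ is non-cyclic and has finite centre. It is finite only if $\sum1/\alpha_i>d-2$, and solvable only if $\sum 1/\alpha_i\ge d-2$.
- If $M$ is closed, it determines $e=\sum\beta_i/\alpha_i$ and the unordered list of the $\beta_i/\alpha_i \bmod 1$, up to a simultaneous change of sign.

In any closed Seifert manifold with infinite fundamental group, the regular fibre has infinite order. Lens spaces satisfy $L(\alpha,\beta)\cong L(\alpha,1)$ only if $\beta\equiv\pm1\pmod\alpha$.

**(T6) Trees** [Se]. An amalgam $G_1*_CG_2$ with $C\ne G_1,G_2$ has its centre in $C$. It acts on a tree without inversions or a global fixed vertex, with edge stabilisers conjugate to $C$.

In any action on a tree without inversions, call an element or subgroup *elliptic* if it fixes a vertex. A group with a finite orbit is elliptic. Two commuting elliptic elements fix a common vertex. A non-elliptic element translates along a unique line, and its centraliser acts on that line by translations.

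## 2. Reduced presentations

Let $\Sigma$ be the double cover of $S^3$ branched over $K$, and let $\tau$ be its covering involution.

The bracelets of a presentation are glued in the pattern of a tree. A 1-bracelet is a trivial tangle, which we call a *leaf*. A bracelet of degree $d\ge3$ is a *node*. A 0-bracelet is a link $N(n)$, which is a union of two leaves, so we may assume that all degrees are positive. We refer to the gluing spheres simply as *spheres*.

### The double cover of a bracelet

Let $P$ be a 2-sphere with $d$ round holes centred on the equator. Let $\rho$ be the reflection in the equator and $Q$ the upper half of $P$, a $2d$-gon. Consider the involution
$$\tau(x,z)=(\rho x,\bar z)\quad\text{of } P\times S^1. \tag{1}$$
The quotient is obtained from the solid torus $Q\times S^1$ by folding the annuli over the $d$ equatorial sides of $Q$ onto rectangles. This is the $d$-bracelet: the rectangles are what remains of the band, and the solid torus is their complement. So (1) describes the part of $\Sigma$ over a bracelet.

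Over each sphere $S$ lies a torus, with fundamental group $\Lambda_S\cong\mathbb Z^2$. A *slope* on $S$ is an isotopy class of curves dividing $S\cap K$ into two pairs. Lifting identifies slopes with primitive elements of $\Lambda_S$ up to sign. The *preferred slope* of a node is its fibre $h$. The preferred slope of a leaf is the one that bounds a disk in the solid torus over it.

Each node displays $K$ as $N(t_1+\dots+t_d)$, where $t_i$ is the tangle filling its $i$th hole. Here $h$ has slope $\infty$ and $c_i$ has slope $0$. If $t_i$ is a leaf, it is a rational tangle $\beta_i/\alpha_i$ with $\alpha_i\ge0$, and it lifts to the Dehn filling along $\alpha_ic_i+\beta_ih$. We are free to *shift* half-twists along the band from one hole to another. This replaces each $c_i$ by $c_i+n_ih$, where $\sum n_i=0$.

### Four moves

- **R1.** Delete a 2-bracelet. It is a product $(S^2,\text{4 points})\times I$.
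- **R2.** Absorb a leaf with $\alpha_i=1$ into its node. Such a leaf is an integer tangle, that is, a twisted piece of band. So the union is a $(d-1)$-bracelet.
- **R3.** Merge two adjacent nodes that have the same preferred slope. After an isotopy their bands meet the common sphere in the same two arcs, so they join into one band. Its core is a connected sum of two unknots, so the union is a bracelet.
- **R4.** If a leaf at a node has $\alpha_i=0$, say for $i=d$, then
$$K=D(t_1+\dots+t_{d-1})=D(t_1)\,\#\cdots\#\,D(t_{d-1}).$$
Replace $K$ by these summands. Each is presented by the bracelets of $t_j$ and one new leaf.

Each move lowers the total number of spheres. The moves therefore express $K$ as a connected sum of links with *reduced* presentations, meaning that no move applies.

The process is effective. It suffices to record the tree and, up to sign, the integer matrices that glue the bases $(c_i,h)$. Move R1 composes gluing maps. For R2, shift until $\beta_i=0$ and erase the leaf. For R3, shift until the two curves of slope $0$ agree and erase the sphere. For R4, give each new leaf the slope $h$.

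A reduced presentation with no node consists of two leaves. Then $K=N(\alpha/\beta)$ and $\Sigma=L(\alpha,\beta)$, with $\alpha\ge0$. The two preferred slopes agree exactly when $\alpha=0$. In that case $K$ is the two-component unlink and $\Sigma=S^1\times S^2$.

If a reduced presentation has nodes, the two preferred slopes differ on every sphere. Let $M_B\subset\Sigma$ be the preimage of a node $B$ together with its leaves. It is a manifold as in (T5). So $\Sigma$ is a union of irreducible manifolds along incompressible tori. Hence $\Sigma$ is irreducible, each $\pi_1M_B$ injects into $\pi_1\Sigma$, and $\pi_1\Sigma$ is not cyclic.

**Lemma 1.** *A link with a reduced presentation is prime. It is split exactly when there is no node and $\alpha=0$. It is the unknot exactly when there is no node and $\alpha=1$.*

*Proof.* A decomposition $K=K_1\#K_2$ lifts to a decomposition of $\Sigma$ as the connected sum of the two branched covers. Since $\Sigma$ is a prime manifold, one summand is $S^3$. By (T2), one $K_i$ is the unknot. A splitting sphere for $K$ would lift to non-separating spheres, which exist only when $\Sigma=S^1\times S^2$. Finally, $\Sigma=S^3$ exactly when there is no node and $\alpha=1$. ∎

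**This decides primeness.** Apply the moves to $K$ and count the resulting summands that are not unknots. If there is at most one, then $K$ is prime and we have a reduced presentation of it. If there are two or more, some summing sphere separates two of them. Neither side then has branched cover $S^3$, so $K$ is not prime.

### Exceptional presentations

Suppose a node $B$ of degree 3 is adjacent to one other node and to two leaves with $\alpha_1=\alpha_2=2$. We call the union of $B$ and these leaves a *ring*.

After shifting, a ring is the tangle $\frac12+(-\frac12)$, which consists of two vertical arcs and a horizontal circle around them. The circle bounds a twice-punctured disk. It is parallel to the curve of slope $0$ on the boundary sphere, which we call the *ring slope*. This slope lifts to $c_3$. In $H_1(M_B)$ we have $2c_1+h=2c_2-h=c_1+c_2+c_3=0$, so $2c_3=0$. Thus
$$\text{the ring slope has finite order in }H_1(M_B). \tag{2}$$

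Consider the following conditions on a reduced presentation. Each can be read off from the gluing matrices. When there is only one node, we write $e=\sum\beta_i/\alpha_i$.

- **(A)** There is no node, and $\beta\equiv\pm1\pmod\alpha$.
- **(B1)** Two rings are glued to each other, with equal ring slopes.
- **(B2)** Two rings are glued to a common node, and both ring slopes equal its fibre.
- **(B3)** There is only one node, $d=4$, every $\alpha_i=2$, and $e=0$.
- **(C)** There is only one node and $d=3$. After possibly changing the signs of all the $\beta_i$, each $\beta_i\equiv1\pmod{\alpha_i}$ and $e=\sum1/\alpha_i-1\ge0$.

Call the presentation *exceptional* if one of these holds.

**Lemma 2.** *A link with an exceptional presentation lies in family I, II or III.*

*Proof.* In case (A), $K=N(\pm\alpha)$, which lies in I.

In case (B1), the two ring circles are parallel to the same curve, so $K$ lies in II. In case (B2), they are parallel to two fibres of the common node. The annulus over an arc of $Q$ joins these fibres, so again $K$ lies in II. In case (B3), shifting gives $K=N\big((\frac12-\frac12)+(\frac12-\frac12)\big)$. This consists of two ring tangles with their slopes $0$ matched, as in (B1).

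In case (C), shifting shows that $K$ or its reflection is $N(\frac1{\alpha_1}+\frac1{\alpha_2}+\frac1{\alpha_3}-1)$, which lies in III. ∎

## 3. Essential tori

*In Sections 3 and 4, $K$ is a non-split link with a reduced presentation.*

Let $G$ be the quotient of $\pi_1(S^3\setminus K)$ by the normal closure of the squares of all meridians. This is the π-orbifold group. It is the group of all lifts of $\mathrm{id}$ and $\tau$ to the universal cover of $\Sigma$. It contains $\pi_1\Sigma$ with index 2, and every meridian has order exactly 2 in it.

For a bracelet or sphere $Y$, let $G_Y$ be the image of $\pi_1(Y\setminus K)$ in $G$. Since the bracelets form a tree, we can choose base paths so that $G_S\subset G_B$ whenever $S\subset\partial B$. The groups $G_B$ then generate $G$. These groups have the following form.

- For a sphere, $G_S$ is generated by the image of $\Lambda_S$ and a meridian, which conjugates each element of that image to its inverse.
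- For a leaf with boundary $S$, we have $G_B=G_S$, and the preferred slope is trivial in $G$.
- For a node, up to simultaneous conjugation,
$$G_B=\langle h,a_1,\dots,a_d\rangle, \tag{3}$$
where the $a_i$ are meridians. The groups of its spheres are conjugate to the subgroups $\langle h,a_i,a_{i+1}\rangle$, with indices mod $d$.

To see the last point, lift (1) to the universal cover $\widetilde P\times\mathbb R$. The surface $\widetilde P$ is tiled by copies of $Q$. If $\rho_i$ is the reflection in the $i$th equatorial side of one copy, then $a_i(x,s)=(\rho_ix,-s)$ and $h(x,s)=(x,s+1)$.

**Lemma 3.** *If the exterior of $K$ contains an essential torus $T$, then $G$ acts on a tree without inversions or a global fixed vertex, with all edge stabilisers isomorphic to $\mathbb Z^2$.*

*Proof.* Let $W_1,W_2$ be the two sides of $T$ in $S^3$. We first show that their preimages in $\Sigma$ have incompressible boundary. Suppose this fails for $W_1$, and take a compressing disk $D$ as in (T3).

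If $\tau D\cap D=\emptyset$, then $D$ projects to a compressing disk for $T$ that misses $K$, which is impossible. So $\tau D=D$. Since $\tau$ is free on $\partial D$, it acts on $D$ as a half-turn. Thus $D$ projects to a compressing disk $D'$ for $T$ that meets $K$ once, transversely.

Compressing $T$ along $D'$ gives a 2-sphere that meets $K$ twice. It bounds the balls $\overline{W_1\setminus(D'\times I)}$ and $W_2\cup(D'\times I)$. Since $K$ is prime, one of these meets $K$ in a single unknotted arc. In the first case, $W_1$ is a solid torus meeting $K$ in its core, so $T$ is boundary-parallel. In the second, $W_2$ is a solid torus missing $K$, so $T$ is compressible. Both are excluded.

Now let $G_i$ be $\pi_1(W_i\setminus K)$ modulo the squares of meridians. An element in the kernel of $\pi_1T\to G_i$ lifts to a loop that is null-homotopic in the preimage of $W_i$. By incompressibility it is trivial. So van Kampen's theorem gives an amalgam $G=G_1*_{\pi_1T}G_2$.

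If $W_i$ meets $K$, then $G_i$ has torsion. If it does not, then $G_i=\pi_1W_i$ has abelianisation $\mathbb Z$. In either case $G_i\neq\pi_1T$, and (T6) applies. ∎

**Proposition 4.** *If the exterior of $K$ contains an essential torus, then the presentation is exceptional.*

*Proof.* Let $G$ act as in Lemma 3. A meridian has order 2, so it fixes a vertex. It fixes no edge, because edge stabilisers are torsion-free. So it fixes exactly one vertex, and we obtain:

> (∗) *Two elliptic subgroups that contain a common meridian fix the same, unique, vertex.*

Call a sphere or bracelet *elliptic* if its group is elliptic. Call a slope *elliptic* if its image in $G$ is elliptic. Call a node *moving* if its fibre is not elliptic. These notions are invariant under conjugation.

**Step 1.** *A sphere with two different elliptic slopes is elliptic. In particular, a sphere that bounds no moving node is elliptic.*

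The two slopes commute, so they fix a common vertex. They generate a subgroup of finite index in $G_S$. So $G_S$ has a finite orbit and is elliptic. For the second statement, use the two preferred slopes on the sphere.

**Step 2.** *If $d-1$ of the $d$ spheres of a node are elliptic, then so are the node and its remaining sphere.*

After renumbering, the groups $\langle h,a_i,a_{i+1}\rangle$ with $1\le i\le d-1$ are elliptic. Consecutive ones share a meridian, so by (∗) they all fix the same vertex. By (3) they generate the group of the node.

**Step 3.** *Some node is moving.*

Otherwise every bracelet is elliptic, by Steps 1 and 2. The groups of adjacent bracelets share a meridian. By (∗) all these groups fix the same vertex, and so does $G$. This contradicts Lemma 3.

**Step 4.** *Let $B$ be a moving node. If $B$ is the only node, then* (B3) *or* (C) *holds. Otherwise $B$ is the node of a ring whose ring slope is elliptic.*

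The group $\pi_1M_B\subset G$ centralises $h$, so it translates along the axis of $h$. This gives a homomorphism $\varphi\colon\pi_1M_B\to\mathbb Z$ with $\varphi(h)\ne0$. Its kernel fixes an edge, and so is abelian. Thus $\pi_1M_B$ is solvable, and (T5) gives
$$\sum_{i=1}^d\frac1{\alpha_i}\ge d-2. \tag{4}$$

Suppose $B$ is not the only node. Then some $\alpha_i=\infty$, and (4) forces $d=3$ with the other two $\alpha_i$ equal to 2. So $B$ is the node of a ring. By (2), the ring slope lies in $\ker\varphi$ and is therefore elliptic.

Suppose $B$ is the only node. The relations $\alpha_i\varphi(c_i)+\beta_i\varphi(h)=0$ and $\sum\varphi(c_i)=0$ give $e=0$. By (4), either (B3) holds, or $d=3$ and $\sum1/\alpha_i\ge1$. In the latter case, the fractional parts of the three numbers $\beta_i/\alpha_i$ add up to 1 or 2. After changing all signs if necessary, they add up to 1. The $i$th fractional part is at least $1/\alpha_i$, so equality holds for every $i$. This gives (C).

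**Step 5.** *If there is more than one node, then* (B1) *or* (B2) *holds.*

By Steps 3 and 4, there is a ring $R$ whose node is moving. Its boundary sphere $S$ is not elliptic, since $G_S$ contains the fibre of that node. By Steps 1 and 4, the ring slope is the only elliptic slope on $S$.

Let $B$ be the node on the other side of $S$. If $B$ is moving, it is the node of a second ring, whose ring slope on $S$ is elliptic. The two ring slopes therefore agree, which is (B1).

If $B$ is not moving, its fibre is elliptic and so equals the ring slope of $R$. By Step 2, $B$ has a second non-elliptic sphere $S'$. By Step 1, a moving node lies across $S'$. As for $R$, it is the node of a ring whose ring slope equals the fibre of $B$. This is (B2). ∎

## 4. Seifert fibred exteriors

We begin with a classical braid computation. Write $\Delta=\sigma_1\sigma_2\sigma_1$ in the 3-strand braid group, so that $\Delta\sigma_1=\sigma_2\Delta$ and $\Delta^2=(\sigma_1\sigma_2)^3$ is central. Write $\sim$ for conjugacy, and $T(m,n)$ for a torus link.

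**Lemma 5.** *Up to reflection, the links $P(p,q,r,-1)$ with $p,q,r\ge 2$ and $\frac1p+\frac1q+\frac1r>1$ are:*

1. *the closed 2-braids $\sigma_1^r$, $r\ge2$, together with their axes;*
2. *$T(3,4)$, the closure of $\Delta^3$, and $T(3,5)$.*

*Proof.* Up to order, which does not affect the link, the triples are $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. Since $\frac12-1=-\frac12$, we have $P(2,q,r,-1)=P(-2,q,r)$. Up to reflection, the standard diagram of this pretzel link is the closed braid diagram of $\sigma_1^q\sigma_2\sigma_1^r\sigma_2$. Indeed, the two crossings $\sigma_2$ bound a bigon and form the column of length 2.

For $q=2$, this braid is conjugate to $\sigma_1^r(\sigma_2\sigma_1^2\sigma_2)$. The third strand encircles the other two once, which gives the first list. In general,
$$\sigma_1^q\sigma_2\sigma_1^r\sigma_2\sim\sigma_1^{q-2}\Delta\,\sigma_1^{r-2}\Delta=\sigma_1^{q-2}\sigma_2^{r-2}\Delta^2 .$$
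We have $\sigma_1\sigma_2^2\sim\Delta$ and $\sigma_1\sigma_2^3\sim\Delta\sigma_2=(\sigma_1\sigma_2)^2$. So for $q=3$ and $r=3,4,5$ we obtain $(\sigma_1\sigma_2)^4$, $\Delta^3$ and $(\sigma_1\sigma_2)^5$. ∎

**Proposition 6.** *If the exterior of $K$ is Seifert fibred, then the presentation is exceptional.*

*Proof.* By (T4), $K$ is a union of orbits of an action $(\lambda^uz,\lambda^vw)$. The class $t$ of a regular orbit is central in $G$. The orbits lift to a Seifert fibration of $\Sigma$ with regular fibre $t$ or $t^2$.

*The group $G$ is finite.* This is clear if there is no node. Otherwise, we claim that a positive power of $t$ lies in the image of some $\Lambda_S$. With one node, this holds because $t^2\in\pi_1\Sigma$ and $\pi_1\Sigma/\langle h\rangle$ has finite centre. With several nodes, take a sphere $S$ between two of them. Then $\pi_1\Sigma$ is an amalgam of two non-abelian groups over $\Lambda_S$, so its centre lies in $\Lambda_S$.

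A meridian in $G_S$ both inverts this power of $t$ and commutes with it. So $t$ has finite order, and $G$ is finite by (T5).

*The possible links.* The finite group $G/\langle t\rangle$ is the orbifold group of the 2-sphere of orbits. In this orbifold, an orbit of multiplicity $k$ is a point of order $2k$ if it lies in $K$, and of order $k$ otherwise. By (T5) there are at most three cone points.

Regular orbits can be permuted by a fibre-preserving isotopy. So we may assume $K\subset C\cup C'\cup F$, where $C=\{w=0\}$ has multiplicity $u$, $C'=\{z=0\}$ has multiplicity $v$, and $F$ is one further orbit. The orbit $F$ winds $u$ times around $C'$ and $v$ times around $C$.

If $F\not\subset K$, then $K$ is the unknot or the Hopf link, and lies in I. So suppose $F\subset K$. Let $m\in\{u,2u\}$ and $n\in\{v,2v\}$ be the orders at $C$ and $C'$. By symmetry assume $m\le n$. Finiteness gives $\frac1m+\frac1n>\frac12$, so $m\le3$.

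- **$m=1$.** Then $u=1$ and $K$ is $F$ or $F\cup C'$. This is the unknot or the Hopf link.
- **$m=2$.** Either $u=2$ and $C\not\subset K$, or $u=1$ and $C\subset K$. Then $K\setminus C'$ is the closed 2-braid $\sigma_1^r$ with axis $C'$, where $r=v$ or $r=2v$ respectively. Without the axis, this link lies in I. With the axis, it is $T(2,4)$, in I, if $r=1$, and it is on the first list of Lemma 5 if $r\ge2$.
- **$m=3$.** Then $u=3$, $C\not\subset K$, and $n\in\{4,5\}$, because $u$ and $v$ are coprime. Either $K=F$ is $T(3,4)$ or $T(3,5)$, or $v=2$ and $K=F\cup C'$. In the last case $K$ is a closed braid about $C$, traced by three collinear points rotating through $3\pi$. This braid is $\Delta^3$.

So $K$ lies in I, or in III with $\frac1p+\frac1q+\frac1r>1$.

*The presentation.* If $K$ lies in I, then $\Sigma\cong L(k,1)$ for some $k$. Its group is cyclic, so there is no node, and (A) follows from the classification of lens spaces. If $K$ lies in III, then $\pi_1\Sigma$ is finite and non-cyclic, so there is exactly one node. Then (C) follows from the uniqueness of Seifert invariants in (T5). ∎

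Every link of Lemma 5 appears as a union of orbits in the cases $m=2$ and $m=3$. So all of these links have Seifert fibred exteriors.

## 5. Proof of the theorem

**Lemma 7.** *No link in family I, II or III is hyperbolic.*

*Proof.* We use the obstructions in (T1). A link in I is split or is a torus link. A link in II has two components that cobound an annulus. A link in III with $\frac1p+\frac1q+\frac1r>1$ has Seifert fibred exterior, as we have just seen.

It remains to treat $K=P(p,q,r,-1)$ with $\frac1p+\frac1q+\frac1r=1$. Here $e=0$, so $h$ has infinite order in $H_1(\Sigma)$. Choose a closed 1-form $\omega$ with integer periods and $\int_h\omega\neq0$.

Rotation of the factor $S^1$ in (1) extends linearly over the three filling solid tori to a circle action on $\Sigma$. Its generating vector field $V$ satisfies $\tau_*V=-V$. Average $\omega$ over this action. By Cartan's formula, $\omega(V)$ is then a constant, which is non-zero since $\int_h\omega\ne0$.

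The form $\eta=\omega-\tau^*\omega$ satisfies $\eta(V)=2\omega(V)\neq0$ and $\tau^*\eta=-\eta$. Integrating $\eta$ from a fixed point of $\tau$ gives a fibration $f\colon\Sigma\to\mathbb R/\mathbb Z$ with $f\circ\tau=-f$.

Let $T$ be a component of $f^{-1}(1/4)$. It is orientable and transverse to the orbits, so it covers the Euclidean orbifold $S^2(p,q,r)$ and is a torus. It is $\pi_1$-injective, being a component of a fibre of $f$. It is disjoint from $\tau T$, so it projects to a torus in $S^3\setminus K$.

We have found a subgroup $\mathbb Z^2$ of the link group that injects into $G$. It is not peripheral, because peripheral subgroups have virtually cyclic image in $G$. So $K$ is not hyperbolic. ∎

*Proof of the Theorem.* Section 2 decides whether a generalized arborescent link $K$ is prime, and if so produces a reduced presentation of it.

Suppose $K$ is prime and non-hyperbolic. If $K$ is split, then (A) holds with $\alpha=0$, by Lemma 1. Otherwise the presentation is exceptional by (T1) and Propositions 4 and 6. Together with Lemmas 2 and 7, this gives
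$$K\text{ non-hyperbolic}\ \Rightarrow\ \text{presentation exceptional}\ \Rightarrow\ K\in\mathrm I\cup\mathrm{II}\cup\mathrm{III}\ \Rightarrow\ K\text{ non-hyperbolic}.$$
So the three conditions are equivalent. The second is a finite check on the gluing matrices, which completes the algorithm. ∎

## References

[BGH] S. Boyer, C. McA. Gordon and Y. Hu, *Cyclic branched covers of Seifert links and properties related to the ADE link conjecture*, arXiv:2402.15914.

[BM] G. Burde and K. Murasugi, *Links and Seifert fiber spaces*, Duke Math. J. 37 (1970), 89–93. See also Section 3 of R. Budney, *JSJ-decompositions of knot and link complements in $S^3$*, arXiv:math/0506523.

[BS] F. Bonahon and L. Siebenmann, *New geometric splittings of classical knots, and the classification and symmetries of arborescent knots*, unpublished monograph, version of 2016.

[BZ] M. Boileau and B. Zimmermann, *The π-orbifold group of a link*, Math. Z. 200 (1989), 187–208.

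[E] A. Edmonds, *A topological proof of the equivariant Dehn lemma*, Trans. Amer. Math. Soc. 297 (1986), 605–615.

[FG] D. Futer and F. Guéritaud, *Angled decompositions of arborescent link complements*, Proc. London Math. Soc. 98 (2009), 325–364; arXiv:math/0610775.

[H] A. Hatcher, *Notes on basic 3-manifold topology*.

[Me] W. Menasco, *Closed incompressible surfaces in alternating knot and link complements*, Topology 23 (1984), 37–44.

[Mo] J. M. Montesinos, *Variedades de Seifert que son recubridores cíclicos ramificados de dos hojas*, Bol. Soc. Mat. Mexicana 18 (1973), 1–32.

[MY] W. Meeks and S.-T. Yau, *The equivariant Dehn's lemma and loop theorem*, Comment. Math. Helv. 56 (1981), 225–239.

[O] U. Oertel, *Closed incompressible surfaces in complements of star links*, Pacific J. Math. 111 (1984), 209–230.

[Sc] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983), 401–487.

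[Se] J.-P. Serre, *Trees*, Springer, 1980.

[T] W. Thurston, *Three dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982), 357–381.

[V] K. Reif Volz, *Hyperbolicity of arborescent tangles and arborescent links*, arXiv:0801.4704.

[Wa] F. Waldhausen, *Über Involutionen der 3-Sphäre*, Topology 8 (1969), 81–91.

[Wu] Y.-Q. Wu, *The classification of nonsimple algebraic tangles*, Math. Ann. 304 (1996), 457–480.
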